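# Critical behavior of chaos synchronization in tent maps with two global fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ tent maps coupled both to their mean field and to an external tent map. Linear analysis gives one threshold for complete synchronization and another for internal (generalized) synchronization. We prove that both thresholds are exact for almost every initial condition and every $N$, and we determine the nonlinear behavior beyond them. The order parameters grow linearly past the complete synchronization boundary, and past all but countably many points of the internal one. When complete synchronization is lost, the distance between the mean state and the drive becomes exponentially distributed, with an error bound independent of $N$. The distances between the maps obey the same law near the point where the two boundaries meet. This yields exact critical amplitudes and their dependence on system size.

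## I. Introduction

Chaotic units can be synchronized by a field that they generate themselves or by one imposed from outside [1–3]. In either case, the usual criterion is the sign of a transverse Lyapunov exponent. This criterion is local. It does not say which initial conditions synchronize, what happens at the threshold, or how large the synchronization error is beyond it.

Alvarez-Llamoza and Cosenza [4] considered coupled maps subject to both kinds of field. They distinguished complete synchronization, in which the maps follow the drive, from internal synchronization, in which they only follow one another. They derived linear stability conditions for the two states and computed the corresponding order parameters numerically.

Nonlinear results exist for tent maps without a drive. The global threshold for two maps was studied in [5,6]. Zhang and Wang [7] treat related pairs of maps and announce a threshold theorem for globally coupled tent maps of any size. These works do not give the size of the error near threshold. For two tent maps, an exponential distribution of the error goes back to the statistical arguments of Kuznetsov and Pikovsky [8] and Pikovsky and Grassberger [9]. Cencini and Torcini [10] used it to predict synchronization times, in agreement with their simulations. We know of no proof of this law, even for two maps.

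In this article we give a nonlinear theory of the tent map system of Ref. [4], for every system size. We prove its phase diagram, obtain the critical exponents of both order parameters, and prove exponential limit laws for both transitions. The proofs adapt several known ideas: following curves over an expanding drive [11], comparing the number of itineraries with volume expansion [6,12], growth estimates for the distance to singularities [13], and extreme value statistics [14].

Section II defines the model. Section III establishes the global thresholds and the critical exponents. Section IV proves the limit laws, and Section V applies them to the order parameters. Section VI contains the conclusions.

## II. Tent maps with a mean field and an external drive

The system is

$$y_{t+1}=f(y_t),\qquad x^i_{t+1}=(1-\epsilon_1-\epsilon_2)f(x^i_t)+\frac{\epsilon_1}{N}\sum_{j=1}^Nf(x^j_t)+\epsilon_2f(y_t),\tag{1}$$

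with $f(x)=|1-2x|$ on $[0,1]$ and $N\ge2$. We take $\epsilon_1\ge0$, $\epsilon_2>0$ and $\epsilon_1+\epsilon_2\le1$, so that the unit cube is invariant. Put

$$a=2(1-\epsilon_1-\epsilon_2),\qquad b=2(1-\epsilon_2),\qquad \lambda_a=\ln a,\qquad\lambda_b=\ln b .$$

The linear conditions of Ref. [4] are $b<1$ for complete synchronization and $a<1$ for internal synchronization. In vector form,

$$\mathbf x_{t+1}=\mathbf A\mathbf f(\mathbf x_t)+\epsilon_2y_{t+1}\mathbf 1 .$$

The matrix $\mathbf A$ is symmetric and nonnegative, with row sums $b/2$. Its other $N-1$ eigenvalues equal $a/2$.

Let $\bar x_t$, $\sigma_t$ and $R_t$ be the mean, the standard deviation and the diameter of the states $x^1_t,\dots,x^N_t$. Then $R_t/\sqrt{2N}\le\sigma_t\le R_t$ and $R_{t+1}\le aR_t$. The order parameters are $\sigma_t$ and $\delta_t=|\bar x_t-y_t|$.

Probabilities $P$ and expectations $E$ refer to an arbitrary absolutely continuous law of $(y_0,\mathbf x_0)$. We write $\langle\psi\rangle$ for any limit point of $T^{-1}\sum_{t<T}E\psi_t$ as $T\to\infty$. If the time average of $\psi_t$ exists almost everywhere, it obeys every bound that we prove for $\langle\psi\rangle$. Otherwise we could start from the uniform law on the set where the bound fails.

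We use one external result, due to Tsujii [12]. *A piecewise affine self-map of a bounded polyhedron, with finitely many polyhedral pieces and uniformly expanding in a Euclidean norm, has finitely many ergodic absolutely continuous invariant probability measures. Their basins cover almost every point.*

This applies to Eq. (1) when $a>1$. Indeed, after multiplying $y$ by a large constant, every Jacobian matrix is close to a block diagonal matrix with least singular value $a$. Hence, for $a>1$, time averages of continuous observables exist almost everywhere, and that of $\sigma_t$ is positive.

The letters $c,C$ denote positive constants, absolute unless a dependence is indicated.

## III. Global stability of the synchronized states

**Theorem 1.**

(i) If $b\le1$, then $\max_i|x^i_t-y_t|\to0$ for almost every orbit. If $b>1$, then $\delta_t\not\to0$ for almost every orbit, and

$$\frac{\epsilon_2}{16N}\,(b-1)\le\langle\delta\rangle\le C\,(b-1).$$

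(ii) If $a\le1$, then $\sigma_t\to0$ for almost every orbit. If $a>1$, then $0<\langle\sigma\rangle\le C(\epsilon_2)(a-1)$. If in addition $\epsilon_2$ is transcendental, then

$$\langle\sigma\rangle\ge c(\epsilon_2,N)\,(a-1).$$

(iii) For uniform initial conditions, $E\delta_t\le C/t$ when $b=1$, and $E\sigma_t\le C(\epsilon_2)/t$ when $a=1$.

### Conditioning on the past of the drive

Let $\omega_t=\operatorname{sign}(y_t-\frac12)$, so that $y_t=(1+\omega_ty_{t+1})/2$. Call an initial law *standard* if $\mathbf x_0$ is uniform on a box and $y_0$ is independent and uniform on a dyadic interval, of length $2^{-t_0}$ say. Every absolutely continuous law is a total variation limit of finite mixtures of standard laws. It therefore suffices to prove our asymptotic bounds for standard laws. All probability estimates below concern times $t\ge t_0$.

Let $\mathcal F_t$ be generated by $\mathbf x_0,\omega_0,\dots,\omega_{t-1}$. The symbols $\omega_t$, $t\ge t_0$, are independent fair signs. Given $\mathcal F_t$, the drive $y_t$ is uniform on $[0,1]$, and $\mathbf x_t$ is a continuous piecewise linear function of $y_t$. Slopes and Lipschitz constants refer to this function.

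Put $\theta^i_t=-1$ if $x^i_t$ and $y_t$ lie strictly on opposite sides of $\frac12$, and $\theta^i_t=1$ otherwise. Call time $t$ *split* if some $\theta^i_t=-1$. The slopes $v^i_t=dx^i_t/dy_t$ satisfy $v^i_0=0$ and

$$1-v^i_{t+1}=\sum_jA_{ij}\,(1-\theta^j_tv^j_t).\tag{2}$$

By induction,

$$|v^i_t|\le1-(b/2)^t,\qquad\text{and}\qquad 1+v^i_t\ge2\epsilon_2\ \text{ if } b>1.\tag{3}$$

If none of the $n$ times preceding $t$ is split, then

$$0\le1-v^i_t\le2(b/2)^n.\tag{4}$$

**Lemma 1.** For each $s$, let $Q_s\subset[0,1]$ be an $\mathcal F_s$-measurable interval of length at least $r$. The probability that $y_s\notin Q_s$ at $n$ given consecutive times is at most $Ce^{-cnr}$.

*Proof.* Shrink each $Q_s$ to a dyadic interval of length $2^{-q}>r/4$. The event $H_s=\{y_s\in Q_s\}$ then prescribes the next $q$ symbols, so $P(H_s|\mathcal F_s)=2^{-q}$. The event $H_{s+j}$ prescribes $\min(j,q)$ further symbols, so

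$$P(H_s\cap H_{s+j}|\mathcal F_s)\le2^{-q-\min(j,q)}.$$

The number of hits in $2^q$ consecutive times thus has conditional mean $1$ and conditional second moment at most $5$. By the Cauchy–Schwarz inequality, a hit occurs with conditional probability at least $1/5$. The outcome is determined after $2^{q+1}$ steps, so the argument can be repeated in successive windows of that length. ∎

**Lemma 2.** Let $1\le\gamma\le2$, and let $Y_s\in[0,1]$ satisfy $Y_{s+1}\le\gamma Y_s$ for $s\ge s_0$. Suppose that there are $m\ge1$ and $\eta\in(0,1)$ with the following property. For every $s\ge s_0$ and $w\in(0,1]$ there is an $\mathcal F_s$-measurable interval of length $\eta w$ such that, if $y_s$ lies in it,

$$Y_{s+m}\le\gamma^m\max(w,e^{-\eta}Y_s).$$

Then, with constants depending only on $m$ and $\eta$,

$$P(Y_t>w)\le Ce^{-cw\tau},\qquad\tau=\min(t-s_0,\,1/\ln\gamma).$$

*Proof.* We may assume $w\le1\le w\tau$. On $[t-\tau,t]$, the sequence $\tilde Y_s=\gamma^{t-s}Y_s$ is nonincreasing and at most $e$. Put $w_j=we^{j\eta}$, and let $j_*$ be the first index with $w_{j_*}\ge e$.

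Place successive windows in $[t-\tau,t]$, in the order $j=j_*-1,\dots,0$, with lengths $\lfloor(1-e^{-\eta/2})e^{-j\eta/2}\tau\rfloor$. Suppose that in window $j$, before its last $m$ steps, the drive hits the interval associated with $w_j/e$. Then the bound $\tilde Y\le w_{j+1}$ improves to $\tilde Y\le w_j$. By Lemma 1, this fails with probability at most $C\exp(-cw\tau e^{j\eta/2})$. Summing over $j$ proves the claim. ∎

### Complete synchronization

Starting from $I_{s_0}=[0,1]$, define the *envelope*

$$I_{t+1}=\tfrac b2f(I_t)+\epsilon_2y_{t+1}.$$

It is an interval that depends only on the drive. By convexity it contains $y_t$ and every $x^i_t$. Its endpoints are $1$-Lipschitz, by induction. Its length $L_t$ and center $z_t$ satisfy

$$L_{t+1}=b\min\big(L_t,\ \tfrac12L_t+|z_t-\tfrac12|\big).$$

Since $y_t\in I_t$, we have $z_t\le\frac12$ at $y_t=0$ and $z_t\ge\frac12$ at $y_t=1$. Hence $|z_t-\frac12|\le w/4$ on an interval of length $w/4$. On that interval $L_{t+1}\le b\max(w,\frac34L_t)$. For $b\ge1$, Lemma 2 gives

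$$P(L_t>w)\le C\exp[-cw\min(t-s_0,1/\lambda_b)].\tag{5}$$

For $b<1$ the length $L_t$ decays geometrically. For $b=1$ it is nonincreasing, so Eq. (5) gives $L_t\to0$ almost surely and $EL_t\le C/t$. For $b>1$, Eq. (5) gives $\langle\delta\rangle\le C\lambda_b$.

For the lower bound, let $b>1$. By Eq. (3), $\bar x_t-y_t$ is strictly decreasing in $y_t$. Wherever time $t-1$ is split, Eqs. (2) and (3) show that its slope is at most $-\epsilon_2/N$. Therefore

$$P(\delta_t\le r,\ t-1\text{ is split})\le2Nr/\epsilon_2 .$$

At an unsplit time, $\delta$ is multiplied by exactly $b$. Also $\delta_{t_0}>0$ almost surely. Summing over the last split time gives

$$\limsup_{t\to\infty}P(\delta_t\le w)\le\sum_{j\ge0}\frac{2Nwb^{-j}}{\epsilon_2}\le\frac{4Nw}{\epsilon_2(b-1)}.\tag{6}$$

Choosing $w=\epsilon_2(b-1)/(8N)$ gives the lower bound on $\langle\delta\rangle$. That bound also excludes $\delta_t\to0$ on any set of positive measure. This proves (i).

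### Internal synchronization

The case $a<1$ follows from $R_t\le a^t$, and the case $b=1$ was treated above. Assume $a\ge1$ and $1<b<2$. Let $z_t$ now be the center of the smallest interval containing the $x^i_t$, and put $\kappa_t=(\frac12R_t-|z_t-\frac12|)_+$. Then

$$R_{t+1}\le a(R_t-\kappa_t).$$

Choose $n$ with $\epsilon_2b^{-n}\ge2^{1-n}$. Then choose $m\ge n$ and $\eta_0\in(0,\frac12)$ with $b^{-m}+4\eta_0/(b-1)<2^{-n-1}$. We claim that, given $\mathcal F_s$, there are a value $y^*$ of $y_s$ and an index $0\le j<m$ such that

$$|z_{s+j}-\tfrac12|\le(\tfrac12-\eta_0)R_{s+j}.\tag{7}$$

Suppose not. Then $\kappa_{s+j}\le\eta_0$. Moreover $z_{s+j}-\frac12$ never vanishes, so its sign does not depend on $y=y_s$. Consequently

$$\bar x_{s+j+1}=\pm b(\bar x_{s+j}-\tfrac12)+\epsilon_2f^{j+1}(y)+e_j(y),\qquad|e_j|\le4\eta_0,$$

with signs independent of $y$. Solving backwards gives

$$\bar x_s(y)=\text{const}+\epsilon_2\sum_{j=1}^m\pm b^{-j}f^j(y)+e(y),\qquad|e|<2^{-n-1}.$$

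Take the second difference at the points $0,2^{-n},2^{1-n}$. It vanishes for $f^j$ when $j\ne n$, and equals $2$ for $f^n$. The second difference of $\bar x_s$ thus exceeds $2^{1-n}$ in modulus. This is impossible for a $1$-Lipschitz function, which proves the claim.

At $y^*$, Eq. (7) gives $R_{s+m}\le a^m(1-\eta_0)R_s$. As functions of $y_s$, the diameters $R_s$ and $R_{s+m}$ have Lipschitz constants $2$ and $2^{m+1}$. Within distance $2^{-m-3}\eta_0w$ of $y^*$ we therefore have

$$R_{s+m}\le a^m\max\big(w,(1-\tfrac12\eta_0)R_s\big).$$

Lemma 2 applies with $\gamma=a$ and constants depending only on $\epsilon_2$. For $a=1$ it gives $R_t\to0$ almost surely and $ER_t\le C(\epsilon_2)/t$. For $a>1$ it gives $\langle\sigma\rangle\le C(\epsilon_2)\lambda_a$.

### The lower bound on $\langle\sigma\rangle$

A tight cluster has too few itineraries to carry a positive volume of orbits. To make this precise, define the *pattern* at time $t$ as the list of signs of $x^i_t-\frac12$, counting zero as positive.

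**Lemma 3.** Let $\epsilon_2<\frac12$ be transcendental. There is $C_1=C_1(\epsilon_2,N)\ge1$ such that, for every $y_0$, $n$ and $r>0$, the orbits with $R_t\le r$ for $0\le t<n$ have at most $C_1b^ne^{C_1nr}$ pattern sequences of length $n$.

*Proof.* Put $g_t(x)=\frac b2f(x)+\epsilon_2y_{t+1}$.

*Returns to the critical point.* No orbit of $x_{t+1}=g_t(x_t)$ has $x_0=x_j=x_{j+j'}=\frac12$ with $j,j'\ge1$. To see this, fix the branches along such an orbit. The recursion is $x_{t+1}=\pm b(x_t-\frac12)+(1-\frac b2)y_{t+1}$, so

$$x_j=P_1y_j+Q_1,\qquad x_{j+j'}=P_2y_j+Q_2,$$

where $P_i,Q_i$ are polynomials in $b$ with rational coefficients. Eliminating $y_j$ shows that $P_1(2Q_2-1)-P_2(2Q_1-1)$ vanishes at $b$. At $b=0$ the recursion reduces to $x_t=y_t$ for $t\ge1$. There $P_1=1$, $Q_1=0$, $P_2=\pm2^{j'}$, and $Q_2$ is an integer. The polynomial is thus an odd integer at $0$. It is therefore nonzero, which contradicts the transcendence of $b$.

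Put $K=1+2^N/(b-1)$ and choose $j_0$ with $b^{j_0}\ge2K^2$. Call $(s,j)$ a *short return* if $j\le j_0$ and

$$|g_{s+j-1}\circ\dots\circ g_s(\tfrac12)-\tfrac12|\le3\eta .$$

By compactness in $y_s$, we can fix $\eta\in(0,1)$ so that $(s,j)$ and $(s+j,j')$ are never both short returns. We may assume $r\le\eta b^{-j_0}$, since otherwise the trivial bound $2^{Nn}$ suffices.

*A tree of intervals.* Start from the root $[0,1]$. Call a node $W$ at depth $t$ *active* if it meets $[\frac12-r,\frac12+r]$. An inactive node has the single child $g_t(W)$. An active node has as children the images under $g_t$ of its parts on each side of $\frac12$, together with $2^N-2$ copies of $g_t(\frac12)+[0,br]$.

If all signs in the pattern agree, then $\bar x_{t+1}=g_t(\bar x_t)$. Otherwise $|\bar x_t-\frac12|\le r$ and $\bar x_{t+1}\in g_t(\frac12)+[0,br]$. Thus distinct admissible pattern sequences correspond to distinct nodes, each containing the current value of $\bar x$.

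Let $b^tV_t$ be the total length of the nodes at depth $t$, and $b^tD_t$ the number of active ones. Then

$$V_0=1,\qquad V_{t+1}\le V_t+2^NrD_t .$$

At most $b^tV_t/\eta$ nodes have length at least $\eta$. Consider a shorter active node, whose last active ancestor lies at depth $t-j$. It contains a point within $b^jr$ of $g_{t-1}\circ\dots\circ g_{t-j}(\frac12)$. So either $j>j_0$ or $(t-j,j)$ is a short return. Hence

$$D_t\le V_t/\eta+\sum_j2^Nb^{-j}D_{t-j},$$

where the sum runs over these two kinds of $j$.

Iterate this inequality. The resulting chains of steps never contain two consecutive short returns. An optional short return has total weight at most $K$, and a step with $j>j_0$ has total weight at most $Kb^{-j_0}$. All chains together weigh at most $K\sum_{m\ge0}(K^2b^{-j_0})^m\le2K$. Therefore

$$D_t\le(2K/\eta)\max_{s\le t}V_s,\qquad \max_{s\le t}V_s\le\exp(2^{N+1}Ktr/\eta).$$

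Finally, sorting the nodes at depth $n$ by their last active ancestor bounds their number by $Kb^n\max_{t<n}D_t$. ∎

Now let $a>1$, fix $y_0$, and divide time into blocks of length $n=\lceil C_2/\lambda_a\rceil$, where $C_2=\ln C_1+2C_1+3$. Let $j_k$ be the least positive integer that bounds $nR_t$ throughout block $k$.

On the set of $\mathbf x_0$ with a given pattern sequence of length $t$, the map $\mathbf x_0\mapsto\mathbf x_t$ is affine, with Jacobian $(a^{N-1}b)^t$. This set therefore has volume at most $(a^{N-1}b)^{-t}$. Applying Lemma 3 to each of the first $M$ blocks gives

$$\int\exp\Big[-(C_1+1)\sum_{k<M}j_k\Big]d\mathbf x_0\le\Big(C_1a^{-(N-1)n}\sum_{j\ge1}e^{-j}\Big)^M\le(C_1e^{-C_2})^M .$$

The set where $\sum_{k<M}j_k\le2M$ thus has volume at most $e^{-M}$. By the Borel–Cantelli lemma, for almost every $\mathbf x_0$ the sum exceeds $2M$ for all large $M$.

On the other hand, $j_k\le1+na^{2n}R_t$ for every $t$ in block $k-1$. The lower limit of the time average of $R_t$ is therefore at least $a^{-2n}/n\ge c(\epsilon_2,N)\lambda_a$. Since $\sigma_t\ge R_t/\sqrt{2N}$, Theorem 1 is proved.

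## IV. Distribution of the synchronization error

We consider three cases.

| Case | Parameters | $d_t$ | $\gamma$ | $\nu$ |
|---|---|---|---|---|
| A | $a\le1<b$ | $\delta_t$ | $b$ | $1$ |
| B | $a>1$ | $\lvert x^i_t-x^j_t\rvert$, $i\ne j$ | $a$ | $N$ |
| C | $\epsilon_1=0$, $b>1$ | $\lvert x^i_t-y_t\rvert$ | $b$ | $1$ |

In each case put $\lambda=\ln\gamma$ and $\Delta=\lambda_b\ln^2(\nu/\lambda)$.

**Theorem 2.** In all three cases,

$$\limsup_{t\to\infty}\ \sup_{u\ge0}\big|P(d_t>u\lambda)-e^{-u}\big|\le C\Delta .$$

Moreover, as $\Delta\to0$,

$$\langle d^{\,q}\rangle=q!\,\lambda^q\,[1+O(\sqrt\Delta)],\qquad q=1,2.$$

The constants do not depend on $N$, the couplings, or the initial law.

We may assume that $\Delta$ is below a small absolute constant. Then $\lambda\le\lambda_b\le\Delta$ and $b\le\sqrt2$.

### Reduction to a running minimum

Write $x^0=y$ and $v^0=1$. Use the pair $(i,j)$ in case B, and a pair $(i,0)$ in cases A and C. Put $S_t=x^i_t+x^j_t-1$ and $\zeta_t=|S_t|$, and define

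$$m_0=|x^i_0-x^j_0|,\qquad m_{t+1}=\gamma\min(m_t,\zeta_t).\tag{8}$$

By induction, $m_t$ is $2$-Lipschitz. The identity

$$|f(x)-f(x')|=2\min(|x-x'|,\,|x+x'-1|)\tag{9}$$

shows that $d_t=m_t$ in cases B and C. We first find the law of $m_t$, and return to case A afterwards.

### Good times

Set

$$T=\lceil1/\lambda_b\rceil,\qquad k=\lceil4\log_2(1/\lambda)\rceil,\qquad\ell=C_0\lambda_b\ln(\nu/\lambda),\qquad p=(\lambda/\nu)^6 .$$

Then $(b/2)^k\le\lambda^2$. Call time $t$ *good* if, for each $s\in[t-k,t]$, the envelope started at time $s-T$ has length $L_s\le\ell$ for all values of $y_s$. Otherwise call it *bad*. This property depends only on the $T+k$ symbols preceding $t$.

The length $L_s$ is $2$-Lipschitz. If it exceeds $\ell$ somewhere, it exceeds $\ell/2$ on an interval of length $\ell/4$. By Eq. (5),

$$P(t\text{ is bad})\le C(k+1)\ell^{-1}e^{-c\ell/\lambda_b}\le p,$$

provided the absolute constant $C_0$ is large enough. With $C_0$ fixed, we have $k\ell\le C\Delta$, and we may assume $\ell<1/36$.

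Let $J=[\frac12-2\ell,\frac12+2\ell]$, and let $t$ be good. If time $t-n$ is split, with $1\le n\le4$, then $|y_{t-n}-\frac12|\le\ell$. This puts $y_t$ within $16\ell$ of $\{0,1\}$, and so outside $J$. By Eq. (4), all slopes $v^i_t$ lie in $[\frac12,1]$ on $J$.

Also $|x^i_t-y_t|\le\ell$ everywhere. Hence $\{\zeta_t\le\ell\}\subset J$, and $S_t$ increases through $[-2\ell,2\ell]$ on $J$. At good times it follows that

$$P(|x^i_t-\tfrac12|\le r\,|\,\mathcal F_t)\le4r,\qquad P(\zeta_t\in B\,|\,\mathcal F_t)\le2|B|,\tag{10}$$

for all $r>0$ and all intervals $B\subset[0,\ell]$.

### Control of small distances

A bad time is rare, but it could bring two maps so close together that they need a very long time to separate. The next lemma excludes this.

**Lemma 4.** As $t\to\infty$, uniformly in intervals $B\subset[0,\ell]$,

$$P(m_t\in B)\le4|B|/\lambda+C\lambda^3+o(1).\tag{11}$$

In cases A and C the term $C\lambda^3$ can be omitted.

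*Proof.* Fix a large time $t_1$. By Eq. (8), $m_t$ equals either $\gamma^{t-t_1}m_{t_1}$ or one of the numbers $\gamma^n\zeta_{t-n}$, with $1\le n\le t-t_1$.

We have $m_{t_1}>0$ almost surely. In case B this holds because the dynamics is nonsingular. In the other cases it holds because $S_t$ has positive slope, by Eq. (3). The first alternative therefore contributes $o(1)$.

In cases A and C, Eq. (3) shows that $S_t$ has slope at least $2\epsilon_2\ge\frac12$ at all times. Hence $P(\zeta_{t-n}\in\gamma^{-n}B)\le4|B|\gamma^{-n}$, and summation gives the result.

In case B, put $\alpha=1/[4N(T+k)]$. We show below that

$$E\zeta_t^{-\alpha}\le H:=CN^2/\lambda^2\qquad\text{for all large }t.\tag{12}$$

Together with Eq. (10), this gives

$$P(\zeta_{t-n}\in\gamma^{-n}B)\le2|B|\gamma^{-n}+\min(p,He^{-\alpha\lambda n}).$$

The last terms sum to at most $Cp\ln(H/p)/(\alpha\lambda)\le C\lambda^3$, which proves Eq. (11).

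To prove Eq. (12), fix $y_0$ and let $E_x$ denote the average over $\mathbf x_0$. Given the patterns before time $t$, the point $\mathbf x_t$ is uniform on a convex polytope. Let $\rho_t$ be its distance to the boundary of that polytope, and put $e_t=\min_i|x^i_t-\frac12|$. Every branch expands lengths by at least $a$, so

$$\rho_{t+1}\ge a\min(\rho_t,e_t).$$

If $z$ is the distance from $\mathbf x_t$ to any fixed hyperplane, then

$$E_x(z^{-\alpha}-\rho_t^{-\alpha})_+\le\alpha\,E_x\rho_t^{-\alpha}.\tag{13}$$

To see this, integrate along chords perpendicular to the hyperplane. On a chord that misses it, $\rho_t\le z$, and there is no contribution to the left side. On a half-chord $0<z<h$ that starts on it, $\rho_t\le h-z$. The left integral is then at most $\int_0^h(z^{-\alpha}-h^{-\alpha})dz=\alpha h^{1-\alpha}/(1-\alpha)$. The integral of $\rho_t^{-\alpha}$ is at least $h^{1-\alpha}/(1-\alpha)$. This proves Eq. (13).

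Let $Z_t=E_x\rho_t^{-\alpha}$, and let $\beta_t$ be the indicator that $t$ is bad. Applying Eq. (13) to the $N$ hyperplanes $x^i=\frac12$ gives $Z_{t+1}\le a^{-\alpha}(1+N\alpha)Z_t$. In particular, each $Z_t$ is bounded uniformly in $y_0$. We use this inequality at bad times, and $\min(\rho_t,e_t)^{-\alpha}\le\rho_t^{-\alpha}+e_t^{-\alpha}$ at good times. The result is

$$Z_{t+1}\le e^{-\alpha\lambda+N\alpha\beta_t}(Z_t+\xi_t),\qquad\xi_t=(1-\beta_t)E_xe_t^{-\alpha}.\tag{14}$$

By Eq. (10) and $\alpha\le\frac14$, we have $E\xi_t^2\le E[(1-\beta_t)e_t^{-1/2}]\le5N$.

The variables $\beta_s$ in any one residue class modulo $T+k$ are independent. Hölder's inequality over these classes gives, for any $n$ consecutive times,

$$E\exp\Big(2N\alpha\sum\beta_s\Big)\le[1+p(e^{1/2}-1)]^{n/(T+k)}\le e^{4N\alpha pn}\le e^{\alpha\lambda n}.$$

Iterating Eq. (14) and applying the Cauchy–Schwarz inequality to each term, we obtain

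$$\limsup_{t\to\infty}EZ_t\le\sqrt{5N}\sum_{n\ge1}e^{-\alpha\lambda n/2}\le\frac{2\sqrt{5N}}{\alpha\lambda}.$$

Finally, Eq. (13) for the hyperplane $x^i+x^j=1$ gives $E\zeta_t^{-\alpha}\le2EZ_t$. Since $T+k\le C/\lambda$, Eq. (12) follows. ∎

### Recursion for the distribution

Let $G_t(w)=P(m_t>w)$. Equation (8) gives exactly

$$G_{t+1}(\gamma w)=G_t(w)-P(m_t>w,\ \zeta_t\le w).\tag{15}$$

We show that the two events on the right are nearly independent when $w\le\ell/2$.

Let $y^*_{t-n}$ be the preimage of $y_t=\frac12$ selected by the last $n$ symbols. It is uniform on the midpoints of the dyadic intervals of length $2^{-n}$. Hence $P(|y^*_{t-n}-\frac12|\le3\ell)\le12\ell$.

Let $\Omega_t\in\mathcal F_t$ be the event that $t$ is good and that $|y^*_{t-n}-\frac12|>3\ell$ for $1\le n\le k$. Then $P(\Omega_t^c)\le p+12k\ell\le C\Delta$.

On $\Omega_t$, every $y_t\in J$ has $|y_{t-n}-\frac12|>2\ell$ for $1\le n\le k$. These times are therefore unsplit, and $\zeta_{t-n}>\ell$. This has two consequences on $\Omega_t$:

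- By Eq. (4), the slope of $S_t$ on $J$ lies in $[2-4\lambda^2,2]$. So $P(\zeta_t\le w|\mathcal F_t)=w[1+O(\lambda^2)]$.
- When $\zeta_t\le w$, the condition $m_t>w$ is equivalent to $\gamma^km_{t-k}>w$.

Let $\tilde m$ be the value of $\gamma^km_{t-k}$ at $y_t=\frac12$. It is $\mathcal F_t$-measurable, and the Lipschitz bound gives $|\gamma^km_{t-k}-\tilde m|\le(\gamma/2)^k\le\lambda^2$. Using Eq. (10) at good times outside $\Omega_t$, we find

$$wP(\tilde m>w+\lambda^2)-Cw\Delta\ \le\ P(m_t>w,\ \zeta_t\le w)\ \le\ wP(\tilde m>w-\lambda^2)+Cw\Delta+p .$$

Now $m_t$ is the minimum of $\gamma^km_{t-k}$ and the numbers $\gamma^n\zeta_{t-n}$, $1\le n\le k$. Also $P(\zeta_s\le\ell)\le2\ell+p$. Therefore

$$P(\tilde m>w+\lambda^2)\ge G_t(w+2\lambda^2),\qquad P(\tilde m>w-\lambda^2)\le G_t(w-2\lambda^2)+k(2\ell+p).$$

By Lemma 4, $G_t(w\pm2\lambda^2)=G_t(w)+O(\lambda)$ for large $t$. Equation (15) becomes

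$$G_{t+1}(\gamma w)=(1-w)\,G_t(w)+O(w\Delta+p),\qquad w\le\ell/2.\tag{16}$$

Put $w_j=w\gamma^{-j}$ and $n=\lceil2\lambda^{-1}\ln(1/\lambda)\rceil$. Then $w_n\le\lambda^2$, so $G_{t-n}(w_n)=1-O(\lambda)$ by Lemma 4. We iterate Eq. (16) $n$ times. Since $\sum_jw_j\prod_{i<j}(1-w_i)\le1$ and $np\le\lambda$, the errors add up to $O(\Delta)$:

$$G_t(w)=\prod_{j=1}^n(1-w_j)+O(\Delta).$$

With $u=w/\lambda$, the logarithm of the product is $-u[1+O(\lambda+w)]+O(\lambda)$. Since $w\le\ell\le C\Delta$, we get

$$G_t(u\lambda)=e^{-u}+O(\Delta).\tag{17}$$

For $w\ge\ell/2$, both $G_t(w)$ and $e^{-w/\lambda}$ are $O(\Delta)$, by monotonicity and the choice of $C_0$. So Eq. (17) holds for all $u$ and all large $t$.

### The mean field in case A

Equations (1) and (9) give

$$\delta_{t+1}=b\min(\delta_t,\zeta_t)+O(R_t),$$

and $R_t\to0$ almost surely by Theorem 1. Fix $n$ and put $\mu=\min_{1\le j\le n}b^j\zeta_{t-j}\le2$. Then

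$$\delta_t=\min(b^n\delta_{t-n},\mu)+o(1),\qquad m_t=\min(b^nm_{t-n},\mu).$$

The two minima agree unless $\delta_{t-n}$ or $m_{t-n}$ is at most $2b^{-n}$. By Eq. (6) and Lemma 4, the limiting probability of this exception tends to zero as $n\to\infty$. Thus $\delta_t-m_t\to0$ in probability. Since $e^{-u}$ is continuous, the bound (17) passes to $\delta_t$.

### Moments

In cases A and C we have $d_t\le L_t$, so Eq. (5) gives $P(d_t>u\lambda)\le Ce^{-cu}$ for large $t$.

In case B, $S_s$ has a zero at every good time $s$. For $w\le1$, therefore, $\zeta_s\le w/e$ on an $\mathcal F_s$-measurable interval of length $w/(2e)$. One visit to such an interval during the last $\lfloor1/\lambda\rfloor$ steps forces $d_t\le w$. Choosing arbitrary intervals at bad times, Lemma 1 gives

$$P(d_t>u\lambda)\le Ce^{-cu}+p/\lambda .$$

Combine these tail bounds with Eq. (17), and use $\min(\Delta,e^{-cu})\le\sqrt\Delta\,e^{-cu/2}$. Since $d_t\le1$, integration against $qu^{q-1}du$ gives the moments with relative error $O(\sqrt\Delta+p\lambda^{-3})=O(\sqrt\Delta)$. This completes the proof of Theorem 2. ∎

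## V. Applications

Below, $\simeq$ means that the ratio of the two sides tends to one.

**Loss of complete synchronization.** Let $\epsilon_2\uparrow\frac12$ within the internally synchronized region. Case A gives

$$\langle\delta\rangle\simeq1-2\epsilon_2,\qquad\langle\delta^2\rangle\simeq2(1-2\epsilon_2)^2,\tag{18}$$

uniformly in $N$ and $\epsilon_1$. In particular, the curve $\langle\delta\rangle$ computed for $\epsilon_1=0.2$ in Fig. 1(a) of Ref. [4] reaches zero with slope exactly $-2$.

**Loss of internal synchronization.** At any fixed transcendental $\epsilon_2<\frac12$, Theorem 1 places $\langle\sigma\rangle$ between two positive multiples of $1-2\epsilon_1-2\epsilon_2$. The critical exponent is thus one.

Near the point $(\epsilon_1,\epsilon_2)=(0,\frac12)$, where the two boundaries meet, we also obtain the amplitude. From $\sigma_t^2=\frac1{2N^2}\sum_{i,j}(x^i_t-x^j_t)^2$ and case B,

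$$\langle\sigma^2\rangle\simeq\Big(1-\frac1N\Big)(1-2\epsilon_1-2\epsilon_2)^2\qquad\text{as}\qquad\lambda_b\ln^2(N/\lambda_a)\to0.\tag{19}$$

This condition allows every straight approach to that point from the desynchronized region. It also allows $N$ to grow like any power of $1/\lambda_b$.

**Effect of the mean field.** For $\epsilon_1=0$, use the identity $\delta_t^2=N^{-1}\sum_i(x^i_t-y_t)^2-\sigma_t^2$. Cases B and C give, in the limit of Eq. (19),

$$\langle\delta^2\rangle\simeq\Big(1+\frac1N\Big)(1-2\epsilon_2)^2.\tag{20}$$

Comparison with Eq. (18) shows that a mean field strong enough to synchronize the maps multiplies their mean square deviation $\langle\delta^2\rangle$ from the drive by $2N/(N+1)$. The thresholds do not depend on system size, but the amplitudes (19) and (20) do.

**Nature of the internally synchronized state.** On the manifold $x^1=\dots=x^N$, the dynamics is a piecewise affine map of the $(y,\bar x)$ plane, which is expanding for $b>1$. By Tsujii's theorem, almost every orbit on this manifold is distributed according to a planar density. No graph of a measurable function $\bar x=\Phi(y)$ carries such a density. The attractor found in Ref. [4] is therefore not a functional relation of this form between the maps and the drive.

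## VI. Conclusions

For tent maps with a mean field and an identical external drive, the two linear stability boundaries are the exact boundaries of almost sure synchronization at every system size. Synchronization also holds on the boundaries themselves. Beyond them, transverse growth is balanced by rare folds at the critical point of the map. This balance produces a linear onset of both order parameters and, in the regimes of Theorem 2, an exponential distribution of the error whose mean is the transverse Lyapunov exponent.

Some questions remain open. We have proved the linear lower bound on $\langle\sigma\rangle$ only for transcendental $\epsilon_2$, although positivity and the linear upper bound hold for all $\epsilon_2$. We have found the exact amplitude of $\langle\sigma^2\rangle$ only in the limit of Eq. (19), and not at a fixed $\epsilon_2<\frac12$. Finally, the proofs use the constant slope of the tent map and do not cover the logarithmic map also considered in Ref. [4].
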